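# Ferromagnetic order in fluids of very flat dipolar hard ellipsoids: an exactly solvable limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study freely translating and rotating hard ellipsoids that are uniformly magnetized along their symmetry axis and interact through the untruncated dipolar potential. A soft repulsion, much weaker than $k_BT$, acts between their centers. For vanishing aspect ratio we determine the magnetic free energy rigorously, at all temperatures and fields and at all packing fractions below $\pi/\sqrt{18}$. The fluid is nematic and turns ferromagnetic continuously at $k_BT=4\pi\rho m^2$. In zero field its magnetization is uniform over arbitrarily many particle diameters. If the axes are held parallel, order occurs even without the soft repulsion. For needles the spontaneous magnetization tends to zero at every temperature. The contrast between oblate and prolate particles predicted by density-functional theory thus becomes an exact statement. The limit of flat particles is taken after the thermodynamic limit, and the problem at fixed aspect ratio remains open.

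## I. INTRODUCTION

A fluid can owe a spontaneous magnetization to two kinds of forces. Exchange forces favor parallel moments wherever the neighbors are located, and for such fluids ordering has been proved [1,2]. Dipolar forces change sign with direction and vanish on angular average. Whether they produce order therefore depends on the positional correlations, and through them on the particle shape. Simulations have found polar liquids of spheres [3,4], of moderately aspherical particles [5,6], and of discs whose moment is spread over their face [7]. Magnetic nanoplatelets order ferromagnetically both in a nematic host [8] and in an isotropic solvent [9].

The role of shape was analyzed by Groh and Dietrich [10], following earlier work by Baus and Colot [11]. Their density functional for dipolar hard ellipsoids predicts a ferromagnetic liquid that is favored by flat particles and lost for long ones. It rests on approximate correlation functions and has no small parameter. For spheres, as they note, it considerably overestimates the stability of the ordered phase. Rigorous work on dipoles has addressed the thermodynamic limit [12–14] and staggered order on lattices [15,16]. We know of no proof of ferromagnetic order, even in a limiting case, for a three-dimensional hard-particle fluid in which only dipolar forces distinguish parallel from antiparallel moments.

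In this paper we give such a proof and find the magnetic equation of state exactly. The small parameter is the aspect ratio, which is sent to zero after the thermodynamic limit, in the manner of Lebowitz and Penrose [17]. Our model differs from that of Ref. [10] in two respects. The moment is spread uniformly over the particle, as in single-domain platelets, and the centers repel each other weakly. Positions and orientations are continuous, and neither nematic order nor spatial homogeneity is assumed.

## II. FREE ENERGY OF FLAT PARTICLES

We place $N$ hard ellipsoids $E_i$ with centers $\mathbf r_i$ in a periodic cube of side $L$. Two of their axes have unit length. The third has length $\kappa$ and points along the unit vector $\mathbf n_i$. The particle volume is $v=\pi\kappa/6$, the density is $\rho=N/L^3$, and the packing fraction is $\eta=\rho v$.

Each particle is uniformly magnetized along $\mathbf n_i$ with total moment $m$, so that $\kappa=1$ gives dipolar hard spheres. In units of $m/v$ the magnetization is $\boldsymbol\mu=\sum_i\mathbf n_i1_{E_i}$, and $\varphi=|\boldsymbol\mu|$ is the indicator function of the occupied region.

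Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the $L^2$ norm and scalar product on the cube, and let $P$ project onto divergence-free fields. Constants are included in the range of $P$. There is then no macroscopic demagnetizing field, as for the needle-shaped sample of Ref. [10]. In units of $k_BT=1/\beta$ the magnetic energy is

$$U=\frac{\lambda}{2v}\|(1-P)\boldsymbol\mu\|^2-\frac{N\lambda D}{2}-h\sum_in_{iz}\tag{1a}$$

$$\phantom{U}=-\frac{\lambda}{2v}\|P\boldsymbol\mu\|^2+\frac{N\lambda(1-D)}{2}-h\sum_in_{iz}.\tag{1b}$$

Here $\lambda=4\pi\beta m^2/v$, and $h$ is the reduced external field. The second term in Eq. (1a) removes the self-energies. It contains the axial demagnetization factor $D(\kappa)$ of one particle, which tends to 1 for $\kappa\to0$. Equation (1b) holds because the hard cores enforce $\|\boldsymbol\mu\|^2=Nv$. We put

$$y=\lambda\eta=4\pi\beta\rho m^2 .$$

The soft pair repulsion is $\epsilon\,(g*g)(\mathbf r_i-\mathbf r_j)$, where $g$ is a normalized Gaussian of any fixed width. Up to a constant its total is

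$$W=\frac{\epsilon\rho N}{2L^3}\|g*\nu-1\|^2,\qquad \nu=\rho^{-1}\sum_i\delta_{\mathbf r_i}.\tag{2}$$

With $1_{hc}$ forbidding overlaps, the partition function is

$$Z(y,h)=\frac{\kappa^{-3N}}{N!}\int\prod_i\frac{d^3r_i\,d\mathbf n_i}{4\pi}\;1_{hc}\,e^{-W-U}.\tag{3}$$

We fix $y$, $h$, and $0<\eta<\pi/\sqrt{18}$. We let first $L\to\infty$ and then

$$\kappa\to0,\qquad\epsilon\to0,\qquad\epsilon/\kappa\to\infty.\tag{4}$$

This limit is denoted by Lim, and $o(1)$ refers to it. All statements hold for both the upper and the lower limit in $L$. We shall prove

$$\operatorname{Lim}\frac1N\ln Z(y,h)=S(\eta)-\psi(y,h),\tag{5}$$

$$\psi(y,h)=\min_{|s|\le1}\Big[I(s)-\frac y2s^2-hs\Big],\qquad I(s)=\sum_\pm\frac{1\pm s}{2}\ln(1\pm s),\tag{6}$$

where the steric entropy $S(\eta)$ is finite and independent of $y$ and $h$.

Constants $C$ may depend on $\eta$, $\lambda$, $h$, $g$, and on their subscripts. When the cube is tiled by boxes, their sides are adjusted by factors $1+O(1/L)$ to make the tiling exact. The mean of a field $f$ over a box $c$ is written $f_c$.

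### A. Nonmagnetic reference fluid

We begin with $y=h=0$. Choose a direction as the $z$ axis and stretch all lengths along it by $1/\kappa$, a device familiar from studies of hard platelets [18]. Consider a particle tilted by a small angle $\theta$, with slope $\mathbf p=\mathbf n_\perp/(\kappa n_z)$ along $x_1$. In stretched coordinates relative to its center, and with $t=x_3+\mathbf p\cdot\mathbf x_\perp$, it is the set

$$(x_1/\cos\theta-\kappa t\sin\theta)^2+x_2^2+t^2\cos^2\theta\le\tfrac14 .\tag{7}$$

It therefore lies between two concentric copies of the *sheared sphere* $|\mathbf x_\perp|^2+t^2\le\frac14$, dilated by the factors $1\mp C\theta$. The measure $\kappa^{-3}d^3r\,d\mathbf n/4\pi$, summed over $\pm\mathbf n$, becomes $\cos^3\theta\,d^3r\,d^2p/2\pi$.

Let $Y(B,k)$ be the partition function of $k$ hard sheared spheres contained in a parallelepiped $B$, with the measure $d^3r\,d^2p/2\pi$ and the factor $1/k!$. We call $(B,k)$ a block, with packing fraction $\eta_B=\pi k/(6|B|)$, and define

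$$S(\eta)=\sup\{k^{-1}\ln Y(B,k):\ \eta_B>\eta\}.\tag{8}$$

A large cube can be almost filled with translates of any block, so cubic blocks give the same supremum. A slightly expanded fcc packing supplies a block $B_1$ with $\eta_{B_1}>\eta$ and $Y>0$. Hence $S>-\infty$.

**Lower bound.** Let $Z_\parallel$ be the part of $Z(0,0)$ in which all axes lie within the angle $\sqrt\kappa$ of the $z$ axis, with either sign. We claim that

$$\operatorname{Lim\,inf}N^{-1}\ln Z_\parallel\ge S(\eta).\tag{9}$$

Take a cubic block of side $d$ with $\eta_B>\eta$ and $Y>0$. Its slopes obey $|\mathbf p|\le d$, which corresponds to tilts $\theta\le\kappa d$. Dilate the positions by $\gamma=1+C\kappa d$ and undo the stretching. By Eq. (7) this maps the configurations of the block to admissible configurations of ellipsoids in a box of width $\gamma d$ and height $\kappa\gamma d$. The Jacobian is $1+o(1)$ per particle.

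Arrange $\lfloor L/\gamma d\rfloor^2$ such boxes in a horizontal layer, and stack as many equally spaced layers as are needed to hold $N$ particles. The layers fit because $\eta\gamma^3<\eta_B$ for small $\kappa$, and their spacing is at most $C_B\kappa$. Surplus particles are omitted from one layer, which changes all estimates by $O(L^2)$. Finally, shift each layer horizontally by an independent, uniformly distributed vector.

The mean of $\nu$ is now horizontally uniform and vertically periodic, so the mean of $g*\nu$ is $1+O(\kappa)$. A layer contributes at most $C_B\kappa$ to $g*\nu(\mathbf x)$, times a Gaussian factor in its distance from $\mathbf x$. The layers are independent and there are $O(1/\kappa)$ of them per unit height. Thus the variance of $g*\nu(\mathbf x)$ is at most $C_B\kappa$, and the mean of $W$ is at most $C_B\epsilon\rho\kappa N=o(N)$.

Jensen's inequality, averaged over the shifts, gives $\ln Z_\parallel\ge(N/k)\ln Y(B,k)-o(N)$. This proves Eq. (9).

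**Two consequences.** Let $Z_{hc}(Q,k)$ be the integral (3), without $U$ and $W$, for $k$ particles with centers in a cube $Q$ of side $R\ge1$. Appendix A shows that

$$\sum_kZ_{hc}(Q,k)\le e^{CR^3/\kappa}.\tag{10}$$

Together with Eq. (9) this makes $S$ finite. Since $|U|\le CN$, it also shows that in each of our Gibbs states

$$\operatorname{Prob}(W>KN)\le e^{(C-K)N}\quad\text{for all }K>0.\tag{11}$$

We shall also need that $S$ is continuous from the left. A block with $\eta-\delta<\eta_B\le\eta$ can be combined, in a large cube, with a volume fraction $2\delta/(\eta_{B_1}-\eta)$ of blocks $B_1$. The mixture has packing fraction above $\eta$. Hence $S(\eta-\delta)\le S(\eta)+C\delta$ for small $\delta$.

**Uniform centers force parallel axes.** Consider a sequence of configurations, extended periodically to all of space, with $\kappa\to0$ and $g*\nu\to1$ in $L^2$ on bounded sets. We claim that along a subsequence the axes in every bounded region tend uniformly to $\pm\mathbf e$, for a single unit vector $\mathbf e$. Moreover, in the sense of weak convergence,

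$$\nu\to1,\qquad\varphi\to\eta,\qquad\boldsymbol\mu\to\eta\,\mathbf e\,(w*s).\tag{12}$$

Here $s$ is a function with $|s|\le1$. The normalized thickness profile $w(\mathbf x_\perp)=\frac6\pi(1-4|\mathbf x_\perp|^2)_+^{1/2}$ is convolved within the planes normal to $\mathbf e$.

To prove this, note that the hard cores bound $\nu$ uniformly on unit balls. A subsequence therefore has a limit $\nu_\infty$ with $g*\nu_\infty=1$. The Fourier transform of $g$ has no zeros, so $\nu_\infty=1$.

Pass to a further subsequence along which the set of pairs $(\mathbf r_i,\pm\mathbf n_i)$ converges, in the sense of Kuratowski, to a closed set $\Gamma$. Because $\nu_\infty=1$, every point of space occurs in $\Gamma$ with at least one axis. Attach to each element of $\Gamma$ the open disc of unit diameter with that center and axis. Two such discs with different axes cannot meet: a transversal intersection survives small displacements and would force two particles to overlap.

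Consequently the axis at $\mathbf r$ is unique, and every point of the disc around $\mathbf r$ carries the same axis. By iteration, so does the entire plane of that disc. Two such planes with different normals would intersect, contradicting uniqueness. All axes in $\Gamma$ are therefore equal.

Finally, the normalized indicator function of a particle with axis $\pm\mathbf e$ tends to the profile $w$. This gives the last two limits in Eq. (12), with $s$ the limit of $\rho^{-1}\sum_i(\mathbf n_i\cdot\mathbf e)\delta_{\mathbf r_i}$.

To use this result, call a point *$\delta$-regular* if the ball of radius $1/\delta$ around it has two properties:

1. All particles centered in the ball have axes within the angle $\delta$ of a common line.
2. Every cube $c$ in the ball with side at least $\delta$ has $|\nu_c-1|\le\delta$ and $|\varphi_c-\eta|\le\delta$.

Arguing by contradiction from Eq. (12), we obtain $R'$ and $\delta'>0$ with the following property. For small $\kappa$, every irregular point is the center of a ball of radius $R'$ on which $\int(g*\nu-1)^2\ge\delta'$. Integration over the irregular points gives

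$$\text{volume fraction of irregular points}\le C_\delta\frac{W}{\epsilon\rho N}.\tag{13}$$

Since $\epsilon\rho\to\infty$, this fraction is $o(1)$ whenever $W\le KN$.

**Upper bound.** By Eq. (11) we may restrict $Z(0,0)$ to $W\le KN$ with a large fixed $K$. We then drop the factor $e^{-W}$, tile space by cubes of side $R$, and ignore the exclusion between different cubes. Set $\delta=1/(4R)$ and call a cube good if it contains a regular point.

The remaining cubes form a fraction $o(1)$. They hold $o(N)$ particles and, by Eq. (10), contribute a factor $e^{o(N)}$.

In a good cube all $k$ axes lie within $2\delta$ of a line taken from a fixed finite set, and the particles lie inside a cube of side $R+1$. Stretch along that line, replace the particles by their inscribed sheared spheres, and dilate these to unit size. The result is a block with packing fraction above $\eta-C/R$, and neither the dilation nor the omission of $\cos^3\theta$ decreases the measure. The cube therefore contributes at most $\exp[kS(\eta-C/R)]$.

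There are at most $C_R/\kappa$ choices per cube for its type, line, and particle number. They give another factor $e^{o(N)}$. Letting $R\to\infty$ and using Eq. (9), we find

$$\operatorname{Lim}N^{-1}\ln Z(0,0)=\operatorname{Lim}N^{-1}\ln Z_\parallel=S(\eta).\tag{14}$$

Aligning the whole sample thus costs no free energy per particle.

### B. Magnetostatic energy

Tile space by small cubic cells $c$ of side $\ell$, and let $\Pi$ replace a field by its cell averages. For $\kappa\le1$, every admissible configuration satisfies

$$\|P\boldsymbol\mu\|^2+\|\Pi\boldsymbol\mu-P\boldsymbol\mu\|^2\le\|\Pi\boldsymbol\mu\|^2+C\sqrt\ell\,L^3,\tag{15}$$

with $C$ independent of $\kappa$. The cells may thus be much thicker than the particles.

The proof is an interpolation estimate of the kind used in micromagnetics [19]. The curl of $\mathbf n_i1_{E_i}$ is a surface current. Its total strength is the integral of the perimeters of the circular sections, $\pi^2\kappa/4=3\pi v/2$. Hence the total variation of $\operatorname{curl}\boldsymbol\mu$ is at most $CL^3$.

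Let $G_t=e^{t\Delta}$ be the heat semigroup. From $|\boldsymbol\mu|\le1$ we have $|\operatorname{curl}G_\tau\boldsymbol\mu|\le C\tau^{-1/2}$. With $-\Delta P=\operatorname{curl}\operatorname{curl}$ it follows that

$$(P\boldsymbol\mu,(1-G_t)P\boldsymbol\mu)=\int_0^t(\operatorname{curl}G_\tau\boldsymbol\mu,\operatorname{curl}\boldsymbol\mu)\,d\tau\le C\sqrt t\,L^3.\tag{16}$$

In Fourier space one sees that the left side bounds both $\|(1-G_t)P\boldsymbol\mu\|^2$ and $t\|\nabla G_tP\boldsymbol\mu\|^2$. Take $t=\ell^2$ and apply the Poincaré inequality in each cell. This gives $\|(1-\Pi)P\boldsymbol\mu\|^2\le C\ell L^3$, and therefore

$$(\Pi\boldsymbol\mu,P\boldsymbol\mu)=(\boldsymbol\mu,\Pi P\boldsymbol\mu)\ge\|P\boldsymbol\mu\|^2-C\sqrt\ell\,L^3.$$

Expanding the second square in Eq. (15) completes its proof.

Neither the hard cores nor $W$ change under $\mathbf n_i\to-\mathbf n_i$. We may therefore average $e^{-U}$ over these $2^N$ reversals, which we indicate by a bar. Let $\mathbf b$ be a Gaussian field that is constant in each cell, with independent components of mean zero and variance $\lambda v/|c|$. Write $\mathbf b_i$ for its mean over $E_i$, and $\mathbf h=h\mathbf e_z$. Gaussian integration gives

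$$\overline{\exp\Big[\frac{\lambda}{2v}\|\Pi\boldsymbol\mu\|^2+h\sum_in_{iz}\Big]}=\mathbb E\prod_i\cosh[\mathbf n_i\cdot(\mathbf b_i+\mathbf h)]$$

$$\le\prod_c\mathbb E\exp\Big[\frac{|c|}{v}\varphi_c\ln\cosh|\mathbf b_c+\mathbf h|\Big].\tag{17}$$

The inequality uses the convexity of $\ln\cosh|\mathbf x|$.

As $\kappa\to0$, the parameter $A=|c|/v$ diverges. By the Laplace bound $\int e^{Af}\le e^{(A-1)\max f}\int e^f$, each factor in Eq. (17) is at most $\exp\{A[\Phi_\lambda(\varphi_c)+o(1)]\}$. The error is uniform in $\varphi_c\in[0,1]$, and

$$\Phi_\lambda(\varphi)=\max_{\mathbf b}\Big[\varphi\ln\cosh|\mathbf b+\mathbf h|-\frac{|\mathbf b|^2}{2\lambda}\Big].\tag{18}$$

The maximizer has $|\mathbf b|\le\lambda$, so $\Phi_\lambda$ is Lipschitz continuous in $\varphi$. Since $\ln\cosh$ is the Legendre transform of $I$, we have $\Phi_\lambda(\eta)=-\eta\,\psi(\lambda\eta,h)$.

### C. Total free energy

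For the upper bound on $Z(y,h)$ we again restrict to $W\le KN$. By Eq. (13), all but a fraction $o(1)$ of the cells then have $|\varphi_c-\eta|\le\delta$, for any fixed $\delta>0$. Equations (1b), (15), and (17) give

$$\overline{e^{-U}}\le\exp\{N[-\psi(y,h)+C(\delta+\sqrt\ell)+o(1)]\}.\tag{19}$$

We integrate with the weight $1_{hc}e^{-W}$, use Eq. (14), and let $\delta,\ell\to0$. This proves one half of Eq. (5).

For the lower bound we keep only the configurations counted in $Z_\parallel$, and only the constant Fourier mode of $P\boldsymbol\mu$. Then

$$-U\ge\frac{y}{2N}\Big(\sum_in_{iz}\Big)^2+h\sum_in_{iz}-o(N),\qquad|n_{iz}|=1-O(\kappa).\tag{20}$$

By Stirling's formula, the average over signs is at least $\exp\{N[-\psi(y,h)-o(1)]\}$. Together with Eq. (14) this completes the proof of Eq. (5).

## III. DISCUSSION OF THE PHASE BEHAVIOR

### A. Freely rotating oblate ellipsoids

Because $\ln Z$ is convex in $h$, Eq. (5) may be differentiated for $h\ne0$. The mean orientation $s=\operatorname{Lim}\langle n_{iz}\rangle$ is the solution of

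$$s=\tanh(ys+h)\tag{21}$$

that has the sign of $h$. Its limit $s_0(y)$ for $h\downarrow0$ is positive if and only if $y>1$. The Curie line is therefore

$$k_BT_c=4\pi\rho m^2 .\tag{22}$$

In the units $T^*=k_BT/m^2$ of Ref. [10] it reads $T_c^*=24\eta/\kappa$. The transition is continuous, with $s_0\simeq[3(y-1)]^{1/2}$. Although the particles rotate freely, Eq. (21) has the Ising form, since packing leaves each moment only two directions relative to its neighbors.

A jump of $s$ at $h=0$ could in principle come from long, mutually independent stacks of particles. This is not what happens. Appendix B shows that in zero field, for every fixed cube $Q$ however large,

$$\operatorname{Lim}\big\langle\,\big|\,|\boldsymbol\mu_Q|-\eta s_0\,\big|\,\big\rangle=0 .\tag{23}$$

In addition, by Eqs. (11) and (13), the axes in $Q$ become parallel and the density of centers becomes uniform, with probability tending to one. In this sense Eq. (22) separates a nematic from a ferromagnetic liquid. Layering on the scale of the particle thickness is not resolved by these statements.

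### B. Parallel oblate ellipsoids without soft repulsion

The soft repulsion is not the source of the magnetic order. To see this, set $\epsilon=0$ and restrict the moments to $\pm\mathbf e_z$, as an idealization of platelets anchored in a nematic host [8]. We work at activity $\zeta/v$, with the two signs averaged.

For $m=0$, stretching turns this system into hard spheres. Let $\eta$ be their packing fraction at this activity. Appendix C shows that for every $h>0$

$$\operatorname{Lim\,inf}\,\langle\mu_z\rangle\ge\frac{\eta}{\lambda}\,|\psi(\lambda\eta,0)| .\tag{24}$$

The right side is independent of $h$ and positive for $\lambda\eta>1$. Thus hard cores and dipolar forces alone give a spontaneous magnetization in the limit. Here we do not determine the exact Curie line or the spatial structure, because condensation or columnar order may intervene.

### C. Prolate ellipsoids

The following bound holds at any fixed $\kappa$, at any admissible density, and for any $\epsilon\ge0$. Following Onsager [20], we discard the positive first term in Eq. (1a). Averaging over signs gives

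$$Z(y,h)\le Z(0,0)\,e^{N\lambda D/2}\cosh^Nh.$$

For $h=0$, Jensen's inequality gives $\ln Z(y,0)\ge\ln Z(0,0)-\langle U\rangle_0$, where the average is taken in the reference fluid. All pair terms in $\langle U\rangle_0$ vanish by sign symmetry. What remains is the interaction of each particle with its own periodic images, which tends to zero as $L\to\infty$.

The function $G(h)=N^{-1}\ln[Z(y,h)/Z(y,0)]$ is therefore asymptotically at most $\ln\cosh h+\lambda D/2$. It is convex and nonnegative, so $(h-h')G'(h')\le G(h)$ for $0<h'<h$. Let $s_{sp}=\lim_{h'\downarrow0}\limsup_LG'(h')$ be the spontaneous magnetization per particle. Optimizing over $h$ yields

$$s_{sp}^2\le2I(s_{sp})\le\lambda D(\kappa).\tag{25}$$

For large $\kappa$ one has $D\simeq(\ln2\kappa-1)/\kappa^2$. At fixed $y$ and $\eta$, therefore, $s_{sp}=O(\sqrt{\ln\kappa}/\kappa)$. For any $y>1$ the limit $\kappa\to0$ is ferromagnetic, whereas the limit $\kappa\to\infty$ is not.

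### D. Relation to earlier results

For parallel axes, the long-ranged term in the functional of Groh and Dietrich [10] reduces to $-2\pi\rho^2m^2Ds^2$ per volume. By itself it gives the Curie condition $yD=1$. Equation (5) shows that this term is asymptotically the entire dipolar free energy of uniformly magnetized flat particles. Together with Eq. (25), it confirms the asymmetry under $\kappa\leftrightarrow1/\kappa$ that they found numerically.

Our results do not extend to their point dipoles. Two point dipoles in stacked platelets have the contact energy $-\lambda/(12\kappa^2)$, which diverges in our limit. This difference is consistent with simulations. Central dipoles give a polar liquid only up to a breadth-to-height ratio of about 3 [5], whereas distributed dipoles stabilize it in discotic fluids [7].

The suspensions of Shuai *et al.* [9] combine a flat shape, a distributed moment, and a weak repulsion. Their aspect ratio is only about $1/7$, however, and they order directly from the isotropic phase. Equation (22) should not be expected to describe them quantitatively.

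In the theory of Lebowitz and Penrose [17], a weak attraction of long range is part of the model. Here it is generated by the hard cores, which turn the positive quadratic form in Eq. (1a) into the negative one in Eq. (1b). Each platelet then has of order $1/\kappa$ partners within one diameter.

Nematic order at fixed aspect ratio has been proved for hard plates with six allowed orientations [21]. Our alignment result is only asymptotic, but it allows continuous rotations and finite packing fractions.

Two questions remain open. We have not proved long-range order at a fixed $\kappa>0$. Nor have we proved order for freely rotating particles at $\epsilon=0$, where we cannot exclude packings of nonparallel stacks.

## IV. SUMMARY

For fluids of uniformly magnetized hard ellipsoids we have established the following results.

1. In the limit (4), the magnetic free energy of freely rotating flat particles is exactly $\psi(4\pi\beta\rho m^2,h)$ per particle, in units of $k_BT$, for all $\eta<\pi/\sqrt{18}$ [Eq. (5)].
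2. The fluid is nematic in this limit, because a uniform distribution of centers forces flat hard particles to be parallel [Eq. (12)].
3. A continuous transition to a ferromagnetic liquid occurs at $k_BT=4\pi\rho m^2$. Below it the zero-field magnetization is uniform on every fixed length scale [Eqs. (22) and (23)].
4. Flat particles with parallel axes acquire a spontaneous magnetization without any soft repulsion [Eq. (24)].
5. At every aspect ratio the spontaneous magnetization is at most $(\lambda D)^{1/2}$, so that it disappears for needles [Eq. (25)].

## APPENDIX A: ENTROPY BOUND

Divide $Q$ into at most $CR^3$ cells of diameter at most $1/100$, and ignore the exclusion between cells. Consider the equatorial discs of two particles in one cell, whose axes enclose the angle $\gamma$. The line of steepest slope through the center of one disc meets the plane of the other within the distance $1/(100\sin\gamma)$. The discs therefore intersect unless $\sin\gamma<1/25$.

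All axes in a cell thus lie within the angle $0.1$ of one of finitely many lines. Take that line as the $z$ axis, with the origin in the cell. Disc $i$ then contains the graph of a function $z_i-\mathbf u_i\cdot\mathbf x_\perp$ over $|\mathbf x_\perp|\le1/4$, with $|z_i|\le1$. Disjointness requires

$$|\mathbf u_i-\mathbf u_j|\le4|z_i-z_j|.$$

Ordering the particles by $z_i$ cancels the factor $1/k!$. We integrate over the lateral positions, and then over the slopes from the top down. In terms of the gaps $\Delta_j$ between consecutive $z_i$, the partition function of the cell for $k\ge1$ is at most

$$\frac{C^k}{\kappa^{3k}}\int_{\sum\Delta_j\le2}\prod_{j=1}^{k-1}\Delta_j^2\,d\Delta_j\le\frac{C}{\kappa^3}\,\frac{(C/\kappa)^{3k-3}}{(3k-3)!}.$$

The sum over $k$ is at most $e^{C/\kappa}$. The product over cells gives Eq. (10).

## APPENDIX B: THE STATE IN ZERO FIELD

Set $h=0$ and $M=\eta s_0$. We write $\omega(\ell)$ for any bound that vanishes when $\ell\to0$ is taken after Lim.

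The function $\psi(y,0)$ is differentiable, with derivative $-s_0^2/2$. Since $\ln Z$ is convex in $\lambda$, Eq. (5) implies

$$\operatorname{Lim}L^{-3}\langle\|P\boldsymbol\mu\|^2\rangle=M^2.\tag{B1}$$

Next let $X=\sum_c|c|\,(|\boldsymbol\mu_c|^2-M^2)_+$. For $t>0$,

$$e^{tX/2v}\le\sum_{\mathcal A}\exp\Big[\frac t{2v}\sum_{c\in\mathcal A}|c|\,(|\boldsymbol\mu_c|^2-M^2)\Big],$$

where $\mathcal A$ runs over the $e^{o(N)}$ sets of cells. For each $\mathcal A$ we repeat the derivation of Eq. (19), with $\lambda+t$ in place of $\lambda$ in the cells of $\mathcal A$. In these cells $\Phi_\lambda(\eta)$ is replaced by $\Phi_{\lambda+t}(\eta)-tM^2/2$.

Because $\partial_\lambda\Phi_\lambda(\eta)=M^2/2$, the change is $t\,r(t)$ with $r(t)\to0$ as $t\to0$. Dividing by $Z(y,0)$ and applying Jensen's inequality, we obtain

$$\operatorname{Lim\,sup}L^{-3}\langle X\rangle\le2|r(t)|+C\sqrt\ell/t .$$

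Hence $L^{-3}\langle X\rangle\le\omega(\ell)$. Now $\|\Pi\boldsymbol\mu\|^2\le M^2L^3+X$, so Eqs. (15) and (B1) yield

$$L^{-3}\langle\|\Pi\boldsymbol\mu-P\boldsymbol\mu\|^2\rangle\le\omega(\ell),\qquad\big\langle\big|\,|\boldsymbol\mu_c|^2-M^2\big|\big\rangle\le\omega(\ell).\tag{B2}$$

The second estimate also uses translation invariance.

Fields bounded by 1 form a compact metrizable space under weak convergence. Let $\boldsymbol\mu_\infty$ be any subsequential limit in distribution of $\boldsymbol\mu$. Its law is translation invariant, and almost surely it has three properties.

1. *Its modulus is $M$ almost everywhere.* This follows from the second estimate in Eq. (B2) and the Lebesgue differentiation theorem.
2. *It is divergence free.* For a test function $f$ we have $(\nabla f,\boldsymbol\mu)=(\nabla f,\Pi\boldsymbol\mu-P\boldsymbol\mu)+O(\ell)$. The first estimate in Eq. (B2) and translation invariance make this vanish in the limit.
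3. *It has the form $\eta\mathbf e(w*s)$.* Equation (11) gives $\langle W\rangle\le CN$, so $g*\nu\to1$ locally in probability. Fields of the stated form make up a compact set, and by Eq. (12) the distance of $\boldsymbol\mu$ from this set tends to zero in probability.

By properties 2 and 3, $\boldsymbol\mu_\infty$ is constant along $\mathbf e$. It is uniformly continuous in the perpendicular directions, because $w$ is integrable and $s$ is bounded. A continuous field parallel to $\mathbf e$ with constant modulus is constant. Hence $\boldsymbol\mu_\infty=\pm M\mathbf e$ everywhere, which proves Eq. (23).

## APPENDIX C: PARALLEL PARTICLES

Let $\mathcal P(h)$ be $v/L^3$ times the logarithm of the grand partition function, so that $\mathcal P'(h)=\langle\mu_z\rangle$. Tile space by slabs $\Lambda$ of width $R$ and height $\ell$, each consisting of one layer of cells.

For a scalar field $b$ that is constant in each cell of $\Lambda$, let $\Xi(b,h)$ be the grand partition function of hard particles contained in $\Lambda$, with the weights $\cosh(b_i+h)$. Define

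$$q=\frac1{|\Lambda|}\max_b\Big[v\ln\Xi(b,0)-\frac1{2\lambda}\int_\Lambda b^2\Big],\qquad q_0=\frac{v}{|\Lambda|}\ln\Xi(0,0).$$

Replacing $b$ by $|b|$ does not lower the bracket, and stationarity gives $|b|\le\lambda$. We fix a maximizer with $0\le b\le\lambda$.

To bound $\mathcal P(0)$ from above we insert Eq. (15). Removing a particle that crosses a slab boundary changes $\|\Pi\boldsymbol\mu\|^2$ by at most $2v$. Such particles can therefore be counted as an ideal gas of activity $\zeta e^\lambda/v$, confined to a volume fraction $O(1/R+\kappa/\ell)$. The slabs then decouple.

In each slab we use the equality in Eq. (17). The Laplace bound applies because $0\le v\ln\Xi(b,0)\le\zeta|\Lambda|+\int_\Lambda|b|$. It gives

$$\mathcal P(0)\le q+C_\zeta(\sqrt\ell+1/R)+o(1).\tag{C1}$$

To bound $\mathcal P(h)$ from below, we repeat the maximizer $b$ in all slabs. The field $b\mathbf e_z$ is then independent of $z$ and hence divergence free. Consequently

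$$\frac\lambda2\|P\boldsymbol\mu\|^2\ge(b\mathbf e_z,\boldsymbol\mu)-\frac{\|b\|^2}{2\lambda}.$$

Keeping only configurations in which no particle crosses a slab boundary, we find

$$\mathcal P(h)\ge q+\frac v{|\Lambda|}\ln\frac{\Xi(b,h)}{\Xi(b,0)}-o(1).\tag{C2}$$

Let $\langle\cdot\rangle_b$ be the average belonging to $\Xi(b,0)$. We use in turn convexity in $h$, the inequality $\ln\cosh x\le\lambda\tanh x$ for $0\le x\le\lambda$, and Jensen's inequality:

$$\ln\frac{\Xi(b,h)}{\Xi(b,0)}\ge h\Big\langle\sum_i\tanh b_i\Big\rangle_b\ge\frac h\lambda\Big\langle\sum_i\ln\cosh b_i\Big\rangle_b\ge\frac h\lambda\ln\frac{\Xi(b,0)}{\Xi(0,0)}.$$

The second term in Eq. (C2) is therefore at least $h(q-q_0)/\lambda$.

It remains to bound $q-q_0$ by trying a constant field $b$. Then $\Xi(b,0)$ describes hard spheres of reduced activity $\zeta\cosh b$ in a box of size $R\times R\times\ell/\kappa$. Their pressure converges as all sides of the box diverge [22]. The limit is convex in $\ln\zeta$, with slope $\eta$ in the present units; at a kink either one-sided slope may be used. For $\kappa\to0$ followed by $R\to\infty$ we obtain

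$$\liminf\,(q-q_0)\ge\max_b\Big[\eta\ln\cosh b-\frac{b^2}{2\lambda}\Big]=\eta\,|\psi(\lambda\eta,0)|.$$

We combine this with Eqs. (C1) and (C2) and let $\ell\to0$. Since $\mathcal P'(h)\ge[\mathcal P(h)-\mathcal P(0)]/h$ by convexity, Eq. (24) follows.
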